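# Denominators of Cartan projections and the splitting of Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Lim and Tan decided when Δ(λ+μ) → Δ(λ)⊗Δ(μ) splits over ℤ₍ₚ₎, for GL_N with N ≥ |λ|+|μ|, in terms of a gcd that has been evaluated only for special shapes. We give a criterion for every reductive group. When λ+μ is far from the walls, we determine the relevant denominator up to a bounded factor, and we obtain a closed-form criterion under explicit conditions on p. For GL_N and μ a single row, we solve the problem for all λ, N and p. We also show that splitting over a field of characteristic p does not imply splitting over ℤ₍ₚ₎.

## 1. Introduction

Let $G$ be a split connected reductive group over $\mathbb Z$ with root system $\Phi$. For a dominant weight $\lambda$, let $V(\lambda)$ be the simple $G_{\mathbb Q}$-module with highest weight vector $v_\lambda$, and let $\Delta(\lambda)$ be the Weyl lattice generated by $v_\lambda$. Fix dominant weights $\lambda,\mu$ and put $\nu=\lambda+\mu$. The canonical map
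$$\iota:\Delta(\nu)\to\Delta(\lambda)\otimes\Delta(\mu),\qquad v_\nu\mapsto v_\lambda\otimes v_\mu,$$
has a unique equivariant left inverse $\psi$ over $\mathbb Q$. Let $D=D(\lambda,\mu)$ be the least positive integer such that $D\psi$ is integral. Then $\iota$ splits over $\mathbb Z_{(p)}$ if and only if $p\nmid D$. Such a splitting embeds the Jantzen filtration of $\Delta(\lambda)$ into that of $\Delta(\nu)$ over $\mathbb Z_{(p)}$ [FLT1, Theorem 3.1].

### Previous results

For $GL_N$ with $N\ge|\lambda|+|\mu|$, Fang, Lim and Tan proved that $\iota$ splits over $\mathbb Z_{(p)}$ if and only if $p\nmid \mathsf h^\nu/\theta_{\lambda,\mu}$ [FLT1, Theorem 3.8]. Here $\mathsf h^\nu$ is the hook product, and $\theta_{\lambda,\mu}$ is the gcd of the coefficients of a product of three Young symmetrizers. Their proof shows that $D=\mathsf h^\nu/\theta_{\lambda,\mu}$.

The case of two one-row partitions is due to Donkin [Do, §4.8(12)]. The papers [FLT1, FLT2] give closed formulas for $\mu=(1)$, and for $\mu=(m)$ when $\lambda$ is a hook or has two rows. The two-row formula of [FLT2] also covers $\lambda=(k,k)$ with two-row $\mu$. That paper proves further reductions and upper bounds, but leaves the case $\lambda=(k,\ell^s)$, $\mu=(m)$ open.

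For general $G$, Andersen gave a necessary condition, consisting of one binomial coefficient for each simple root [FLT1, Proposition 3.3]. The translation principle [Ja, II.7] gives a sufficient condition: $\nu$ lies in the closure of the $p$-facet of $\lambda$.

### New results

For $\alpha\in\Phi$ put
$$y_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad m_\alpha=\langle\mu,\alpha^\vee\rangle,\qquad x_\alpha=y_\alpha+m_\alpha,$$
and let
$$b=\prod_{\alpha>0}y_\alpha(y_\alpha+1)\cdots(x_\alpha-1),$$
where the root $\alpha$ contributes $m_\alpha$ factors. Write $\mu-w_0\mu=\sum_i n_i\alpha_i$ in simple roots. Call $(\lambda,\mu)$ **deep** if $\langle\nu,\alpha_i^\vee\rangle\ge n_i$ for all $i$. For fixed $\mu$, the excluded $\lambda$ lie on finitely many hyperplanes.

Let $U^-$ be the negative part of the enveloping algebra over $\mathbb Q$, with Chevalley generators $f_i$ and divided power form $U^-_{\mathbb Z}$. Fix a reduced expression $w_0=s_{i_l}\cdots s_{i_1}$, put $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, and set
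$$F_\lambda=f_{i_l}^{\,y_{\beta_l}}\cdots f_{i_1}^{\,y_{\beta_1}},\qquad F_\nu=f_{i_l}^{\,x_{\beta_l}}\cdots f_{i_1}^{\,x_{\beta_1}}.$$

**Theorem 1.** *Let $G,\lambda,\mu$ be arbitrary. There is a unique $\tau\in U^-_{\mathbb Z}$ with $F_\lambda\tau=F_\nu$. If $\vartheta$ is the gcd of the coordinates of $\tau v_\nu$ in a basis of $\Delta(\nu)$, then*
$$D=b/\vartheta .$$
*If $(\lambda,\mu)$ is deep, then $\vartheta$ divides $\prod_i n_i!$. In that case $D$ and $b$ have the same $p$-part for every $p>\max n_i$.*

The next theorem treats smaller primes. Put $\Sigma=\{\alpha\in\Phi: p\mid x_\alpha\}$.

**Theorem 2.** *Let $(\lambda,\mu)$ be deep and let $p$ be a good prime for $\Phi$. Assume one of the following:*

* *(a) $p>m_\alpha$ for all $\alpha$;*
* *(b) $\Phi$ is irreducible and simply laced, and $\mathbb R\Sigma$ has codimension at least $2$ in $\mathbb R\Phi$.*

*Then $\iota$ splits over $\mathbb Z_{(p)}$ if and only if $p\nmid b$.*

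The condition $p\nmid b$ says that $\nu$ lies in the closure of the facet of $\lambda$. So the new content is "only if", a converse to the translation principle. Case (b) puts no bound on the size of $\mu$ relative to $p$.

In the setting of [FLT1] we obtain the following.

**Corollary 3.** *Let $G=GL_N$, and let $\lambda,\mu$ be partitions with at most $r<N$ parts. Then $D$ divides*
$$b_r=\prod_{1\le i<j\le r+1}\ \prod_{t=0}^{\mu_i-\mu_j-1}(\lambda_i-\lambda_j+j-i+t).$$
*Suppose also that $\nu_i-\nu_{i+1}\ge|\mu|$ for $i\le r$. Then $b_r/D$ divides $(|\mu|!)^r$. If moreover $p>\mu_1$, or the numbers $\nu_i-i$ $(1\le i\le r+1)$ take at least three values modulo $p$, then $\iota$ splits over $\mathbb Z_{(p)}$ if and only if $p\nmid b_r$.*

For one-row $\mu$ we need no hypothesis on $\lambda$ or $p$. Twisting by the determinant, we may assume that $\lambda$ is a partition with fewer than $N$ parts. Write $H(\eta)$ for the product of the hook lengths in the first row of a partition $\eta$.

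**Theorem 4.** *Let $G=GL_N$ and $\mu=(m)$, and let $\lambda$ have fewer than $N$ parts. For $1\le c\le\lambda_1$ let $h_c=\lambda_1+m-c+\lambda'_c$ be the hook length of $\nu$ at $(1,c)$. Put*
$$g=\gcd\{H(\eta):\ \eta\text{ a partition},\ \eta_1=\lambda_1,\ \lambda_k-m\le\eta_k\le\lambda_k\text{ for all }k\}.$$

1. *We have $D=h_1h_2\cdots h_{\lambda_1}/g$. Equivalently, $\theta_{\lambda,(m)}=m!\,\mathsf h^{(\lambda_2,\lambda_3,\dots)}\,g$.*
2. *The map $\iota$ splits over $\mathbb Z_{(p)}$ if and only if the following two conditions hold for every $c\le\lambda_1$ and every power $q>1$ of $p$ dividing $h_c$, where $k=\lambda'_c$:*
   * *$(m \bmod q)<c-\lambda_{k+1}$;*
   * *if $q\le m$, then $q$ divides $\nu_1-\nu_i+i-1$ for $2\le i\le k$.*

This contains all the known formulas for one-row $\mu$ and gives the denominator in the case left open in [FLT2]. By [FLT1, Proposition 3.11], Corollary 3 and Theorem 4 also apply to the corresponding splitting of induced dual Specht modules.

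Our last result settles the question raised in [FLT1, Remark 3.5].

**Theorem 5.** *Let $G$ be simple and simply connected of rank at least $2$, and let $p$ be any prime. There are pairs $(\lambda,\mu)$ for which $\iota$ splits over $\mathbb F_p$ while $D$ is divisible by an arbitrarily high power of $p$.*

We do not obtain a closed-form criterion in all cases. Outside the ranges above, the exact answer is only the gcd formula of Theorem 1.

The product $b$ is, up to normalization, Kashiwara's $b$-function of the flag variety [Ka]. Divisibility of $F_\nu$ by $F_\lambda$ in characteristic zero, and its proof by translation of Verma modules, appear in Kuroki's paper [Ku]. We reprove this divisibility because we need the exact scalar.

## 2. Preliminaries

If $L$ is a lattice and $0\ne v\in L\otimes\mathbb Q$, the *content* of $v$ is the positive rational $c$ such that $v/c$ is primitive in $L$. We write $f^{(k)}=f^k/k!$. For $w\in W$, the vector $v_{w\mu}$ is a generator of $\Delta(\mu)_{w\mu}$. We use two standard facts.

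**(P1)** The vector $v_\lambda\otimes v_{w_0\mu}$ generates $\Delta(\lambda)\otimes\Delta(\mu)$ over the Kostant form $U_{\mathbb Z}$. Indeed, applying $U^+_{\mathbb Z}$ gives $v_\lambda\otimes\Delta(\mu)$. Applying $U^-_{\mathbb Z}$ then gives everything, by induction on the weight of the first factor. The same holds with a Verma lattice in place of $\Delta(\lambda)$.

Consequently $\psi(v_\lambda\otimes v_{w_0\mu})$ has content $1/D$. The numerator is $1$ because the submodule generated by this vector contains $v_\nu$.

**(P2)** The image of $\iota$ is a direct summand as an abelian group. This is dual to the surjectivity of $H^0(\lambda)\otimes H^0(\mu)\to H^0(\nu)$ over every field [Ja, II.14.20].

The number $D$ depends only on the root system and on the values of $\lambda,\mu$ on coroots. In Sections 3 and 4 we therefore take $G$ semisimple and simply connected.

## 3. Proof of Theorem 1

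Let $M(\kappa)$ be the Verma module over $\mathbb Q$ with generator $\hat v_\kappa$, and put $w\cdot\kappa=w(\kappa+\rho)-\rho$. The module $M(w\cdot\lambda)\otimes V(\mu)$ is filtered by the modules $M(w\cdot\lambda+\kappa)$, where $\kappa$ runs over the weights of $V(\mu)$. Since $\lambda+\rho$ is strictly dominant,
$$|w(\lambda+\rho)+\kappa|<|\nu+\rho|\quad\text{unless }\kappa=w\mu.$$
Hence the generalized Casimir eigenspace of $M(w\cdot\lambda)\otimes V(\mu)$ for the eigenvalue of $M(\nu)$ is isomorphic to $M(w\cdot\nu)$.

Taking $w=1$, we obtain a unique homomorphism
$$\hat\psi:M(\lambda)\otimes V(\mu)\to M(\nu),\qquad \hat v_\lambda\otimes v_\mu\mapsto\hat v_\nu .$$
The same eigenspace argument gives uniqueness for maps to $V(\nu)$, so $\hat\psi$ lifts $\psi$.

For a reduced expression $w=s_{i_k}\cdots s_{i_1}$, define $\beta_t$ as in the introduction. These are the positive roots made negative by $w$. Put
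$$\hat v_{w\cdot\lambda}=f_{i_k}^{(y_{\beta_k})}\cdots f_{i_1}^{(y_{\beta_1})}\hat v_\lambda .$$
Define $\hat v_{w\cdot\nu}\in M(\nu)$ and normalize $v_{w\mu}\in\Delta(\mu)$ by the same formula, with exponents $x_{\beta_t}$ and $m_{\beta_t}$ respectively. The vectors $\hat v_{w\cdot\lambda}$ and $\hat v_{w\cdot\nu}$ are singular and generate Verma submodules.

**Lemma 6.** *Put $c_w=\prod_t x_{\beta_t}/y_{\beta_t}$. Then*
$$\hat\psi(\hat v_{w\cdot\lambda}\otimes v_{w\mu})=c_w\hat v_{w\cdot\nu},\qquad \hat\psi\big(U^-\hat v_{w\cdot\lambda}\otimes V(\mu)\big)=U^-\hat v_{w\cdot\nu}.$$

*Proof.* The image in the second formula is a quotient of $M(w\cdot\nu)$. So for each $w$ the first formula implies the second. We prove the first by induction on the length of $w$.

Let $s_iw>w$ and $\beta=w^{-1}\alpha_i$, and write $x,y,m$ for $x_\beta,y_\beta,m_\beta$. The vectors $\hat v_{w\cdot\lambda}$, $v_{w\mu}$, $\hat v_{w\cdot\nu}$ are killed by $e_i$ and have $\alpha_i^\vee$-weights $y-1$, $m$, $x-1$. By the second formula for $w$ and a comparison of weights,
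$$\hat\psi(\hat v_{w\cdot\lambda}\otimes f_i^{(m)}v_{w\mu})=\gamma f_i^{(m)}\hat v_{w\cdot\nu}$$
for some scalar $\gamma$. Applying $e_i^{(m)}$ gives $c_w=\gamma\binom{x-1}{m}$.

Now apply $f_i^{(y)}$ to the displayed equation. On the left it acts only on the first tensor factor. We obtain the first formula for $s_iw$, with scalar $\gamma\binom xm=c_w\,x/y$. ∎

Define $u\in U^-$, of weight $-\sum n_i\alpha_i$, by
$$\hat\psi(\hat v_\lambda\otimes v_{w_0\mu})=u\hat v_\nu .$$
Every $f_i$ kills $v_{w_0\mu}$. Applying $F_\lambda$ and using Lemma 6 for $w_0$ therefore gives
$$F_\lambda u=\prod_{\alpha>0}\frac{x_\alpha\, y_\alpha!}{y_\alpha\, x_\alpha!}\;F_\nu=\frac1b F_\nu. \tag{1}$$
So $\tau=bu$ solves $F_\lambda\tau=F_\nu$. The solution is unique because $U^-$ is a domain.

Let $\mathcal U\subseteq U^-_{\mathbb Z}$ be the ordinary enveloping ring of the Chevalley form $\mathfrak n^-_{\mathbb Z}$. By the Poincaré–Birkhoff–Witt (PBW) theorem, $\mathcal U/p\,\mathcal U$ is a domain for every prime $p$. Hence content with respect to $\mathcal U$ is multiplicative. Both $F_\lambda$ and $F_\nu$ have content $1$, so $\tau\in\mathcal U$. By (P1), the vector $uv_\nu=\tau v_\nu/b$ has content $1/D$. Thus $D=b/\vartheta$.

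Now let the pair be deep. The kernel of $M(\nu)\to V(\nu)$ is generated by the vectors $f_i^{\langle\nu,\alpha_i^\vee\rangle+1}\hat v_\nu$, so it vanishes in weight $\nu-\sum n_i\alpha_i$. Therefore
$$\text{in }U^-_{\mathbb Z},\quad \tau\text{ has content }\vartheta\ \text{ and }\ u\text{ has content }1/D. \tag{2}$$

Let $\chi:U^-\to\mathbb Q$ be the algebra homomorphism with $\chi(f_i)=1$ for all $i$. The equation $F_\lambda\tau=F_\nu$ gives $\chi(\tau)=1$. Since $\chi$ kills the nonsimple root vectors, it kills every divided power PBW monomial of the weight of $\tau$ except $\prod_i f_i^{(n_i)}$. Hence
$$1/\vartheta=\chi(\tau/\vartheta)\in\Big(\prod_i n_i!\Big)^{-1}\mathbb Z .$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Call an element of $U^-$ *$p$-integral* if it lies in $U^-_{\mathbb Z}\otimes\mathbb Z_{(p)}$. If $p\nmid b$, then $\iota$ splits by Theorem 1. By (2), it remains to show that $p$-integrality of $u$ implies $p\nmid b$.

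### Reduction to root subsystems

Let $E\subseteq\mathbb R\Phi$ be a subspace spanned by roots, and put $\Psi=\Phi\cap E$ and $\Psi^+=\Psi\cap\Phi^+$. The numbers $y_\alpha,m_\alpha$ for $\alpha\in\Psi$ are those of a pair of dominant weights of the root system $\Psi$. Let $u_\Psi$ be the element $u$ attached to that pair.

**Lemma 7.** *If $u$ is $p$-integral and $E\cap\mathbb R\Sigma=0$, then $u_\Psi$ is $p$-integral.*

*Proof.* Choose $\xi\in E^\perp$ with $(\xi,\beta)=(\rho,\beta)$ for all $\beta\in\Sigma$. Perturb $\xi$ slightly inside $E^\perp$ so that the roots orthogonal to it are exactly those of $\Psi$. Choose $w\in W$ such that $w(\xi+\varepsilon\rho)$ is dominant for all small $\varepsilon>0$.

Then $w\Psi^+=\Phi_J^+$ for a set $J$ of simple roots, and $w$ keeps every positive root of $\Sigma$ positive. The latter shows that $c_w^{-1}\in\mathbb Z_{(p)}$. Using $w$, we regard $u_\Psi$ as an element of the subalgebra $U_J^-$ generated by the $f_j$ with $j\in J$.

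By Lemma 6 and a comparison of weights, $\hat\psi$ maps $U_J^-\hat v_{w\cdot\lambda}\otimes U_J^-v_{w\mu}$ into $U_J^-\hat v_{w\cdot\nu}$. By uniqueness, this restriction is $c_w$ times the map $\hat\psi$ for $\Phi_J$. Since $u$ is $p$-integral, (P1) shows that $\hat\psi$ is defined over $\mathbb Z_{(p)}$. Write $\hat v_{w\cdot\nu}=F\hat v_\nu$ with $F\in U^-_{\mathbb Z}$. We conclude that $c_wu_\Psi F$ is $p$-integral, and hence so is $u_\Psi F$.

It remains to cancel $F$. Write $U^-_{\mathbb Z}=U^-_{J,\mathbb Z}\otimes R$, where $R$ is spanned by the divided power PBW monomials in the roots outside $\Phi_J$. Put $\kappa=\nu+\rho$, so that $Fv_\kappa$ generates $\Delta(\kappa)_{w\kappa}$. For $a\in U^-$, let $\varphi(a)$ be the coefficient of $Fv_\kappa$ in $av_\kappa$.

The functional $\varphi$ is integer valued on $R$, and $\varphi(F)=1$. It vanishes on $f_jU^-$ for $j\in J$, because $w\kappa+\alpha_j$ is not a weight of $V(\kappa)$. So $\varphi$ takes the value $1$ on the component of $F$ in $1\otimes R$. The other components of $F$ have second factors of different weight, which $\varphi$ kills. Thus $(1\otimes\varphi)(F)=1$, and
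$$u_\Psi=(1\otimes\varphi)(u_\Psi F)$$
is $p$-integral. ∎

Since $p$ is good, $\mathbb Z\Phi^\vee/\mathbb Z\Sigma^\vee$ has no $p$-torsion [SS, I.4.3]. It follows that $\Phi\cap\mathbb R\Sigma=\Sigma$. In rank one, (1) reads $u=f^{(m)}/\binom{x-1}{m}$. Lemma 7 with $E=\mathbb R\alpha$ therefore gives an analogue of Andersen's condition that includes nonsimple roots:
$$u\text{ is }p\text{-integral}\ \Longrightarrow\ p\nmid\binom{x_\alpha-1}{m_\alpha}\quad\text{for all }\alpha\in\Phi^+\setminus\Sigma. \tag{3}$$

### Case (a)

The root $\alpha$ contributes $m_\alpha!\binom{x_\alpha-1}{m_\alpha}$ to $b$. Suppose that $u$ is $p$-integral and $m_\alpha<p$. If $\alpha\notin\Sigma$, this contribution is prime to $p$ by (3). If $\alpha\in\Sigma$, it is congruent to $\pm m_\alpha!$, so it is again prime to $p$. This proves case (a).

### Case (b)

**Lemma 8.** *Let $\Phi$ have type $A_2$ and let $\Sigma=\emptyset$. If $u$ is $p$-integral, then $m_\alpha<p$ for all $\alpha$.*

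*Proof.* Use the indices $1,2$ for the simple roots, and put $m=m_1$, $n=m_2$, $s=m+n$. A bar denotes the least nonnegative residue modulo $p$. By (3), the three numbers
$$\binom{x_1-1}{m},\qquad\binom{x_2-1}{n},\qquad\binom{x_1+x_2-1}{s}$$
are prime to $p$. So $b/(m!\,n!\,s!)$ is a unit of $\mathbb Z_{(p)}$. Lucas's theorem and $\Sigma=\emptyset$ give
$$\bar m<\bar x_1,\qquad \bar n<\bar x_2,\qquad \bar s<\overline{x_1+x_2}. \tag{4}$$
In particular $p\nmid y_1y_2$.

Let $U^-$ act on $\mathbb Q[t]$ by $f_1=t$ and $f_2=d/dt$. The element $F_\lambda=f_1^{y_2}f_2^{y_1+y_2}f_1^{y_1}$ multiplies $t^z$ by $\prod_{j=1-y_2}^{y_1}(z+j)$. By (1), $bu$ multiplies $t^z$ by $m!\,n!\,Q(z)$, where
$$Q(z)=\binom{z+x_1}{m}\binom{z-y_2}{n}.$$
The PBW basis element $f_1^{(k)}[f_2,f_1]^{(s-k)}f_2^{(k)}$ multiplies $t^z$ by $\frac1{s!}\binom sk\binom zk$. Since $u$ is $p$-integral, we get a polynomial identity
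$$Q(z)=\sum_k a_k\binom sk\binom zk,\qquad a_k\in\mathbb Z_{(p)} .$$
By Lucas's theorem, only terms with $\bar k\le\bar s$ survive modulo $p$. Hence on each block $\{ep,\dots,ep+p-1\}$, $e\in\mathbb Z$, the function $Q \bmod p$ is a polynomial in $\bar z$ of degree at most $\bar s$.

Lucas's theorem also shows that $Q(z)\equiv0$ whenever $z$ is congruent to an element of
$$I_1=\{-x_1+i:0\le i<\bar m\}\qquad\text{or}\qquad I_2=\{x_2-j:1\le j\le\bar n\}.$$
On the other hand, $Q(0)=\pm\frac{x_1}{y_1}\binom{x_1-1}{m}\binom{x_2-1}{n}$ is a unit. Counting zeros in the block $e=0$ gives $\bar m\le\bar s$, which forces $\bar s=\bar m+\bar n$. By (4), the sets $I_1$ and $I_2$ are then disjoint modulo $p$, and they avoid the residues $0$ and $-1$.

Thus each block contains $\bar s$ zeros of $Q \bmod p$ away from its endpoints. Either $Q \bmod p$ vanishes on the whole block or it has no other zero there. So $Q(ep)$ is a unit if and only if $Q(ep+p-1)$ is a unit. The identity
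$$(z+y_1)(z-x_2)\,Q(z)=(z+x_1)(z-y_2)\,Q(z-1)$$
shows that $Q(ep)$ is a unit if and only if $Q(ep-1)$ is a unit. Starting from $Q(0)$, we find that $Q(ep)$ is a unit for every $e\in\mathbb Z$.

If $m\ge p$ or $n\ge p$, then $Q$ would vanish at $p$ consecutive integers, a contradiction. Hence $s=\bar m+\bar n=\bar s<p$. ∎

Assume (b), and suppose that $u$ is $p$-integral. We show that (a) holds. For any root $\alpha$, the roots not orthogonal to $\alpha$ span $\mathbb R\Phi$, because their span is $W$-stable and $\Phi$ is irreducible.

First let $\alpha\in\Phi^+\setminus\Sigma$. Choose a root $\beta\notin\mathbb R\Sigma+\mathbb R\alpha$ that is not orthogonal to $\alpha$. The plane $E=\mathbb R\alpha+\mathbb R\beta$ meets $\mathbb R\Sigma$ in $0$, and $\Phi\cap E$ has type $A_2$. Lemmas 7 and 8 give $m_\alpha<p$. Together with (3), this shows that for every root $\delta\notin\Sigma$, of either sign, $x_\delta$ and $y_\delta$ lie strictly between the same two consecutive multiples of $p$.

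Now let $\alpha\in\Phi^+\cap\Sigma$. Choose a root $\beta\notin\Sigma$ with $\langle\beta,\alpha^\vee\rangle=-1$. Then $\gamma=\alpha+\beta$ is a root outside $\Sigma$. Since $p\mid x_\alpha$, both $y_\beta$ and $y_\gamma-x_\alpha$ lie between the same consecutive multiples of $p$ as $x_\beta=x_\gamma-x_\alpha$. Their difference is $m_\alpha$, so $m_\alpha<p$. This proves Theorem 2. ∎

The hypothesis "(a) or (b)" cannot be omitted. Take $GL_3$, $\lambda=(3,2)$, $\mu=(2)$ and $p=2$. The pair is deep, $\max m_\alpha=p$, and $\mathbb R\Sigma$ has codimension one. Here $b=180$, while Theorem 4 gives $D=45$. This example also attains the bound $\vartheta=\prod n_i!$.

## 5. Proof of Corollary 3

Write $D_N$ for the denominator for $GL_N$. We claim that
$$D_{r+1}\mid D_N\mid b_r .$$
The corollary then follows from Theorems 1 and 2 for $GL_{r+1}$. For that group $b=b_r$, $n_i\le|\mu|$, $\max m_\alpha=\mu_1$, and all primes are good. The codimension of $\mathbb R\Sigma$ is one less than the number of residues of the $\nu_i-i$.

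For the first divisibility, restrict $\psi$ to the weight spaces supported on the first $r+1$ coordinates. In each Weyl lattice these form the corresponding Weyl lattice of $GL_{r+1}$.

For the second, uniqueness of $\psi$ gives
$$\psi_{\lambda,\mu+\kappa}=\psi_{\lambda+\mu,\kappa}\,(\psi_{\lambda,\mu}\otimes1)\,(1\otimes\iota_{\mu,\kappa}).$$
Hence $D(\lambda,\mu+\kappa)$ divides $D(\lambda,\mu)D(\lambda+\mu,\kappa)$. Also $b_r(\lambda,\mu+\kappa)=b_r(\lambda,\mu)b_r(\lambda+\mu,\kappa)$. It therefore suffices to treat $\mu=(1^k)$ with $k\le r$.

Number the factors of $\Delta(\lambda)\otimes(\mathbb Z^N)^{\otimes k}$ from $0$ to $k$. The Jucys–Murphy operators
$$L_t=\sum_{s<t}\sum_{i,j}E_{ij}^{[s]}E_{ji}^{[t]}\qquad(1\le t\le k)$$
commute and preserve this lattice. As is well known, a symmetric polynomial in them acts on the $V(\eta)$-isotypic component by its value at the numbers (column minus row) of the boxes of $\eta/\lambda$. So
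$$P=\prod_{t=1}^k\prod_{j=k+1}^{r+1}\big(L_t-(\lambda_j+1-j)\big)$$
preserves the saturated submodule $\Delta(\lambda)\otimes\Lambda^k\mathbb Z^N$.

By Pieri's rule, every rational constituent $V(\eta)\ne V(\nu)$ of this submodule has a box $(j,\lambda_j+1)$ in $\eta/\lambda$ with $k<j\le r+1$. Thus $P$ kills it. On $V(\nu)$, the operator $P$ acts by $b_r$. Hence $b_r\iota\psi$ is integral, and (P2) gives $D_N\mid b_r$. ∎

## 6. Proof of Theorem 4

We may assume $\lambda\ne\emptyset$. Let $r<N$ be its number of parts, and put $n=\lambda_1$ and $k_c=\lambda'_c$. For $2\le k\le r+1$ put
$$y_k=n-\lambda_k+k-1,\qquad x_k=y_k+m .$$
The substitution $j_k=n-\eta_k+k-1$ identifies the partitions $\eta$ in the theorem with the set $\mathcal J$ of integer sequences satisfying
$$j_2<\dots<j_r<n+r,\qquad y_k\le j_k\le x_k .$$
The first-row hook lengths of $\eta$ are the elements of $\{1,\dots,n+r-1\}$ other than the $j_k$. Thus
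$$H(\eta)=H_{\mathbf j}:=\frac{(n+r-1)!}{j_2\cdots j_r}.$$

### A formula for the projection

Let $T=\bigotimes_{c=1}^n\Lambda^{k_c}\mathbb Z^N$. It contains $\Delta(\lambda)$, with $v_\lambda=\bigotimes_c e_1\wedge\dots\wedge e_{k_c}$. Realize $\Delta((m))$ as the span of the monomials $z^{(\mathbf q)}=z^{\mathbf q}/\mathbf q!$ of degree $m$ in $z_1,\dots,z_N$, where $\mathbf q!=\prod q_i!$. By repeated use of (P2), $\Delta(\nu)$ is saturated in $T\otimes\Delta((m))$.

Let $i_a$ denote contraction with $e_a^*$, and let $\partial_a=\partial/\partial z_a$. Over $\mathbb Q$, define
$$K=\sum_{a_1,\dots,a_n}\Big(\bigotimes_c i_{a_c}\Big)\otimes z_{a_1}\cdots z_{a_n},\qquad 
L=\sum_{a'_1,\dots,a'_n}\Big(\bigotimes_c (e_{a'_c}\wedge -)\Big)\otimes\partial_{a'_1}\cdots\partial_{a'_n}.$$
Both maps are $GL_N$-equivariant. The endomorphism $LK$ of $T_{\mathbb Q}\otimes S^m\mathbb Q^N$ factors through the tensor product of a polynomial module with $S^{m+n}\mathbb Q^N$. Every constituent of that product has first part at least $m+n$.

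The only such constituent of $V(\lambda)\otimes S^m\mathbb Q^N$ is $V(\nu)$, and $V(\nu)$ occurs just once in $T_{\mathbb Q}\otimes S^m\mathbb Q^N$. So on $V(\lambda)\otimes S^m\mathbb Q^N$, the map $LK$ is a scalar multiple of $\iota\psi$.

We use the following identity. For $\mathbf g\in\mathbb N^N$ and $l_1\le\dots\le l_s\le N$,
$$\sum_{a_1\le l_1,\dots,a_s\le l_s}(\mathbf g+\epsilon_{a_1}+\dots+\epsilon_{a_s})!=\mathbf g!\prod_{i=1}^s(l_i+g_1+\dots+g_{l_i}+i-1). \tag{5}$$
It follows by summing over $a_s$ first and using induction.

Apply (5) with $\mathbf g=m\epsilon_1$ and with all the column heights as the $l_i$. It shows that $LK$ multiplies $v_\lambda\otimes z_1^{(m)}$ by $\prod_c(k_c+m+n-c)$. Hence
$$LK=h_1\cdots h_n\cdot\iota\psi\quad\text{on }V(\lambda)\otimes S^m\mathbb Q^N.$$
By (P1), part 1 is now equivalent to the statement that $Y=LK(v_\lambda\otimes z_N^{(m)})$ has content $g$.

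### The content of $Y$

A basis vector occurring in $Y$ determines, and is determined by, the following data: a set $S$ of changed columns, and for each $c\in S$ a removed letter $a_c\le k_c$ and an inserted letter $a'_c>k_c$. Its polynomial factor is $z^{(\mathbf q)}$, and the only constraint on the data is
$$\mathbf q=m\epsilon_N+\sum_{c\in S}(\epsilon_{a_c}-\epsilon_{a'_c})\in\mathbb N^N. \tag{6}$$

Put $\mathbf g=\sum_{c\in S}\epsilon_{a_c}$. In an unchanged column, any letter may be removed and reinserted. All removed letters are less than $N$, and derivatives act on divided monomials with coefficient $1$. So, up to sign, the coefficient of our basis vector is the sum (5), where the $l_i$ are the heights of the unchanged columns.

Let $G_k=g_1+\dots+g_k$, and let $C_k$ be the number of unchanged columns of height at most $k$. Put
$$s_k=k-1+G_{k-1}+C_{k-1},\qquad t_k=s_k+g_k .$$
Then $s_1=0$, $s_{r+1}=n+r$ and $s_k\le t_k<s_{k+1}$. The unchanged columns of height $k$ contribute $(s_{k+1}-1)!/t_k!$ to (5). Up to sign, the coefficient is therefore
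$$(n+r-1)!\prod_{k=2}^r\frac{(t_k-s_k)!}{s_k(s_k+1)\cdots t_k}
=(n+r-1)!\prod_{k=2}^r\ \sum_{j=s_k}^{t_k}\frac{(-1)^{j-s_k}}{j}\binom{t_k-s_k}{j-s_k}. \tag{7}$$

Since $y_k=k-1+\#\{c:k_c<k\}$, we have
$$s_k-y_k=\#\{c\in S:a_c<k\le k_c\},\qquad t_k-y_k=\#\{c\in S:a_c\le k\le k_c\}.$$
Summing the coordinates of (6) with index greater than $k$ shows that $t_k-y_k\le m$. Hence $\mathbf t=(t_2,\dots,t_r)$ lies in $\mathcal J$. Moreover, (7) equals $\pm H_{\mathbf t}$ plus an integer combination of numbers $H_{\mathbf j}$ with $\mathbf j\in\mathcal J$, $\mathbf j\le\mathbf t$ coordinatewise and $\mathbf j\ne\mathbf t$.

Conversely, every element of $\mathcal J$ occurs as $\mathbf t$. Let $\eta$ be the corresponding partition. Take $S$ to be the set of columns meeting $\lambda/\eta$, and put $a_c=\eta'_c+1$. The intervals $[a_c,k_c]$ cover each integer $k$ exactly $\lambda_k-\eta_k\le m$ times. Assigning them greedily in order of left endpoint divides them into at most $m$ chains of pairwise disjoint intervals. Let $a'_c$ be the left endpoint of the next interval in the chain of $c$, or $N$ if there is none. Then $a'_c>k_c$, condition (6) holds, and $t_k=y_k+\lambda_k-\eta_k$, as required.

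By this triangularity, the coefficients of $Y$ generate the same ideal of $\mathbb Z$ as the numbers $H_{\mathbf j}$, $\mathbf j\in\mathcal J$. This proves part 1.

### The splitting criterion

Form a bipartite graph by joining $k\in\{2,\dots,r\}$ to $j\in\{1,\dots,n+r-1\}$ when $y_k\le j\le x_k$. Both endpoints increase with $k$, so any matching that covers all $k$ can be rearranged to be increasing. The sets $\{j_2,\dots,j_r\}$ with $\mathbf j\in\mathcal J$ are therefore the bases of a transversal matroid [EF].

The sets of multiples of $p,p^2,\dots$ are nested. By extending independent sets successively, we find a single basis that contains the largest possible number of multiples of $q$ for every $q=p^e>1$ at once. Let $\delta_q$ be the least number of multiples of $q$, among the vertices $j$, that a matching leaves uncovered. Let $\mathcal H_q=\{h_c:q\mid h_c\}$. Part 1 gives
$$v_p(D)=\sum_{q=p^e>1}\big(|\mathcal H_q|-\delta_q\big). \tag{8}$$
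Note that the $h_c$ are the integers strictly between $m$ and $x_{r+1}$ other than $x_2,\dots,x_r$.

Fix $q$, and write $m=m'+m_0$ with $q\mid m'$ and $0\le m_0<q$. Keep only the vertices $j$ divisible by $q$, and relabel them by $d=j+m'$. They become the multiples of $q$ with $m<d<x_{r+1}-m_0$, and $k$ is joined to $d$ exactly when
$$x_k-m_0\le d\le x_k+m'.$$

Match $k$ with $d$ whenever $d=x_k$. The uncovered vertices $d$ are the elements of $\mathcal H_q$ with $d+m_0<x_{r+1}$. So $\delta_q\le|\mathcal H_q|$. Equality holds if and only if every $d\in\mathcal H_q$ satisfies $d+m_0<x_{r+1}$ and this matching has no augmenting path. Assume the first of these two conditions.

If $q\mid x_k$, every neighbour of $k$ is at least $x_k$. It follows that an augmenting path starts at some $k$ with $q\nmid x_k$, and that its vertices $d$ increase. There are two cases.

* Suppose $q>m$. Each $k$ has at most one neighbour, so an augmenting path is a single edge. One exists exactly when $d<x_k\le d+m_0$ for some $k\le r$ and $d\in\mathcal H_q$.
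* Suppose $q\le m$. An augmenting path yields $k\le r$ and $d\in\mathcal H_q$ with $q\nmid x_k$ and $x_k\le d+m_0$. Conversely, given such $k$ and $d$, go from $k$ to the least multiple of $q$ that is at least $x_k-m_0$. While the current vertex is matched, pass through its partner to the next multiple of $q$. These edges exist because $m'\ge q$, and the path reaches an uncovered vertex no later than $d$.

So $\delta_q=|\mathcal H_q|$ if and only if every $d\in\mathcal H_q$ has the following two properties:

* none of $x_2,\dots,x_{r+1}$ lies in $(d,d+m_0]$;
* if $q\le m$, every $x_i<d$ is divisible by $q$.

For $d=h_c$ and $k=\lambda'_c$, the $x_i$ below $d$ are $x_2,\dots,x_k$, and $x_{k+1}-d=c-\lambda_{k+1}$. These are thus the conditions of part 2. Every term of (8) is nonnegative, so part 2 follows. ∎

## 7. Proof of Theorem 5

Take $\mu=(p-1)\rho$ and $\lambda=p\kappa$ with $\kappa$ dominant. Over $\mathbb F=\mathbb F_p$, the Andersen–Haboush theorem [Ja, II.3.19] gives
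$$\Delta_{\mathbb F}(\nu)\cong\Delta_{\mathbb F}(\kappa)^{(1)}\otimes\Delta_{\mathbb F}(\mu),$$
where $(1)$ denotes the Frobenius twist. The universal property of Weyl modules gives a map $\Delta_{\mathbb F}(p\kappa)\to\Delta_{\mathbb F}(\kappa)^{(1)}$ that is nonzero on the highest weight vector. Tensoring it with $\Delta_{\mathbb F}(\mu)$ and rescaling gives a left inverse of $\iota$. So $\iota$ splits over $\mathbb F_p$ for every $\kappa$.

Let $\alpha^\vee$ be the sum of two adjacent simple coroots. Then $y_\alpha=p\langle\kappa,\alpha^\vee\rangle+2$ and $m_\alpha=2p-2$. Hence $p(\langle\kappa,\alpha^\vee\rangle+1)$ is one of the factors of $b$.

Given $e$, choose $\kappa$ with $\langle\kappa,\alpha^\vee\rangle\equiv-1\pmod{p^e}$ and with all coordinates large enough that the pair is deep. Theorem 1 gives
$$v_p(D)\ge e+1-v_p\Big(\prod_i n_i!\Big).$$
The numbers $n_i$ do not depend on $\kappa$, so $v_p(D)$ is unbounded. ∎

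For example, take $GL_3$, $p=2$, $\lambda=(6,2)$ and $\mu=(2,1)$. The pair is deep, with $n_1=n_2=2$ and $b=5\cdot3\cdot8\cdot9$. Since $\vartheta\mid4$, the number $D$ is even. Thus $\iota$ splits over $\mathbb F_2$ but not over $\mathbb Z_{(2)}$.
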